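# Real root representations have maximal rank type: a proof by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiedemann proved that real root representations of quivers are of maximal rank type by applying Kac's theorem to an enlarged quiver. We give a direct proof, valid over every field, that uses neither Kac's theorem nor an enlarged quiver. It consists of a dimension count and one short induction. Beyond linear algebra, it needs only Fitting's lemma and the Wedderburn theory of finite-dimensional algebras.

## 1. Introduction

Let $k$ be any field and $Q$ a finite quiver, with arrows $a\colon t(a)\to h(a)$. All representations are finite-dimensional over $k$, and $\dim M$ denotes total dimension. The Tits form is
$$q(\alpha)=\sum_{j\in Q_0}\alpha_j^2-\sum_{a\in Q_1}\alpha_{t(a)}\alpha_{h(a)}.$$
A real root is obtained from a simple root at a loop-free vertex by reflections that preserve $q$. It therefore satisfies $q(\alpha)=1$.

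A representation $X$ is of *maximal rank type* if, for every vertex $i$, every set $A$ of arrows ending at $i$ and every set $B$ of arrows starting at $i$, each of the maps
$$\bigoplus_{a\in A}X_{t(a)}\longrightarrow X_i,\qquad X_i\longrightarrow\bigoplus_{b\in B}X_{h(b)}$$
is injective or surjective.

**Theorem.** *Every indecomposable representation whose dimension vector $\alpha$ satisfies $q(\alpha)=1$ is of maximal rank type. In particular, this holds for the indecomposable representation attached to a positive real root.*

The second sentence is the main result, Theorem A, of Wiedemann [W1].

### Previous proofs

Wiedemann inserts a new vertex carrying the image of the map in question. He checks that the resulting representation is indecomposable, and invokes Kac's theorem [K] to conclude that its dimension vector is a root of the enlarged quiver. For arbitrary fields he quotes Kac's theorem together with Schofield's supplement [S].

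This reduction is short because the difficulty lies in Kac's theorem. The proof of that theorem combines reflection functors, counting over finite fields to change the orientation, and a geometric argument to pass between fields.

The later refinements by Wiedemann [W2], Crawley-Boevey [CB2] and Bissinger [B] follow the same route, through an extra vertex and Kac's theorem. Crawley-Boevey [CB1, Appendix] has a simpler proof of much of Kac's theorem using deformed preprojective algebras, but it requires characteristic zero. I know of no earlier proof of the Theorem that avoids Kac's theorem.

### What is new

The proof below works with the given quiver over the given field, and it is the same in all characteristics. It uses no part of Kac's theorem, not even the existence or uniqueness of real root representations. It needs no reflection functors, point counts or algebraic geometry.

The idea is as follows. Let $f$ be the first of the two maps above. The self-extensions of $X$ that preserve the rank of $f$ to first order form a space of dimension
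$$\dim\operatorname{End}X-q(\alpha)-\dim\ker f\cdot\dim\operatorname{coker}f .$$
The new step, Lemma 3, shows that this space is at least as large as the radical of $\operatorname{End}X$. When $q(\alpha)=1$, the radical has codimension one, so the last term must vanish.

Some ingredients are borrowed. The map $d$ below is Ringel's standard map computing Hom and Ext [R]. The condition defining $Z$ is a linearized substitute for Wiedemann's extra vertex. Lemma 3 is a quantitative form of a lemma of Happel and Ringel [HR, Lemma 4.1], and its use of a trace was suggested by the lifting argument in [CB1]. No result of these papers is assumed.

### Standard facts used

* If $X$ is indecomposable, its non-invertible endomorphisms form a nilpotent ideal $J$, and $\operatorname{End}(X)/J$ is a division algebra (Fitting).
* In a finite-dimensional algebra $R$, a one-sided ideal is *nil*, meaning that all its elements are nilpotent, if and only if it lies in $\operatorname{rad}R$. The quotient $R/\operatorname{rad}R$ is a product of matrix algebras over division algebras (Wedderburn).

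## 2. Notation and two easy lemmas

Fix a vertex $i$ and a set $A$ of arrows ending at $i$. For a representation $M$, put
$$M_A=\bigoplus_{a\in A}M_{t(a)},\qquad f_M=(M_a)_{a\in A}\colon M_A\to M_i .$$

Let $W$ and $M$ be representations. Consider families $\xi=(\xi_a)_{a\in Q_1}$ of linear maps $\xi_a\colon W_{t(a)}\to M_{h(a)}$. The components with $a\in A$ amount to a single linear map $\xi_A\colon W_A\to M_i$. Define
$$Z(W,M)=\{\xi:\ \xi_A(\ker f_W)\subseteq\operatorname{im}f_M\}.$$
This condition has codimension $\dim\ker f_W\cdot\dim\operatorname{coker}f_M$.

By a *linear map* $\varphi\colon W\to M$ we mean any family of linear maps $\varphi_j\colon W_j\to M_j$. Set
$$(d\varphi)_a=\varphi_{h(a)}W_a-M_a\varphi_{t(a)} .$$
Thus $\varphi$ is a homomorphism exactly when $d\varphi=0$. We always have $d\varphi\in Z(W,M)$, because $(d\varphi)_A=\varphi_if_W-f_M\circ\bigoplus_{a\in A}\varphi_{t(a)}$. Put
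$$E(W,M)=Z(W,M)/\operatorname{im}d,\qquad e(W,M)=\dim E(W,M).$$
If $X$ has dimension vector $\alpha$, rank–nullity for $d$ gives
$$e(X,X)=\dim\operatorname{End}X-q(\alpha)-\dim\ker f_X\cdot\dim\operatorname{coker}f_X. \tag{1}$$

A family $\xi$ can be composed with a homomorphism $M\to M'$, or restricted to a subrepresentation of $W$. Both operations preserve the condition defining $Z$ and commute with $d$.

**Lemma 1.** *Let $Y\subseteq W$ be a subrepresentation, and write $Z_0(M)=\{\xi\in Z(W,M):\xi|_Y=0\}$.*

*(a) Restriction $Z(W,M)\to Z(Y,M)$ is surjective.*

*(b) If the images of homomorphisms $\theta_1,\dots,\theta_n\colon M\to M'$ span $M'$, then $Z_0(M')=\sum_s\theta_sZ_0(M)$.*

*Proof.* Choose a basis of $W_A$ containing bases of the two subspaces $Y_A$ and $\ker f_W$, whose intersection is $\ker f_Y$. For each $a\notin A$, choose a basis of $W_{t(a)}$ containing one of $Y_{t(a)}$. An element of $Z(W,M)$ is given by its values on these basis vectors. The only constraint is that those in $\ker f_W$ go to $\operatorname{im}f_M$.

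For (a), extend by zero on the basis vectors outside $Y$. For (b), lift the values on the basis vectors outside $Y$ one at a time, using $M'_j=\sum_s\theta_s(M_j)$ and $\operatorname{im}f_{M'}=\sum_s\theta_s(\operatorname{im}f_M)$. ∎

**Lemma 2.** *Every finite-dimensional algebra $R$ has a linear form $\tau\colon R\to k$ that vanishes on a left or right ideal if and only if that ideal is nil.*

*Proof.* Passing to $R/\operatorname{rad}R$, we may assume that $R$ is a product of matrix algebras $M_n(D)$ over division algebras. On each factor, let $\tau$ be the sum of the diagonal entries, followed by a $k$-linear map $D\to k$ sending $1$ to $1$.

Suppose $x\in R$ has an entry $c\ne0$ in position $(r,s)$ of some factor. Let $y$ have the single nonzero entry $c^{-1}$ in position $(s,r)$ of that factor. Then $\tau(xy)=\tau(yx)=1$. So $\tau$ vanishes on no nonzero one-sided ideal. ∎

## 3. The key lemma

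**Lemma 3.** *Let $X$ be indecomposable, and let $Y\subseteq W$ be representations with $\dim Y<\dim X$. Suppose that every homomorphism $W\to Y$ is nilpotent as an endomorphism of $W$. Then*
$$\dim\operatorname{Hom}(X,Y)\le e(W,X).$$

*Proof.* We use induction on $\dim Y$, the case $Y=0$ being trivial. Let $Y\neq0$. Take $Z_0$ as in Lemma 1, and take $\tau$ as in Lemma 2 for $R=\operatorname{End}Y$.

**Step 1: a linear form on $Z_0(Y)$.** For a linear map $\varphi\colon W\to Y$, we have $d\varphi\in Z_0(Y)$ exactly when $\varphi|_Y\in R$. For such $\varphi$, set
$$\ell(d\varphi)=\tau(\varphi|_Y). \tag{2}$$
This is well defined. Indeed, if $d\varphi=0$, then $\varphi$ is a homomorphism. By hypothesis the restrictions to $Y$ of the homomorphisms $W\to Y$ form a nil left ideal of $R$, so $\tau(\varphi|_Y)=0$.

Extend $\ell$ arbitrarily to a linear form on $Z_0(Y)$, and put
$$L=\{\theta\in\operatorname{Hom}(X,Y):\ \ell(\theta\xi)=0\text{ for all }\xi\in Z_0(X)\}.$$
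We bound the codimension of $L$, and then its dimension.

**Step 2: the codimension of $L$.** Let $\theta\colon X\to Y$ and $\rho\colon Y\to X$ be homomorphisms. Since $\dim Y<\dim X$, the endomorphism $\rho\theta$ of $X$ is not invertible. So it is nilpotent, and hence so is $\theta\rho$. Thus $\theta\operatorname{Hom}(Y,X)$ is a nil right ideal of $R$, and $\tau$ vanishes on it.

If $\xi\in Z_0(X)$ has the form $d\varphi$, then $\varphi|_Y\in\operatorname{Hom}(Y,X)$, so (2) gives
$$\ell(\theta\xi)=\ell(d(\theta\varphi))=\tau(\theta\varphi|_Y)=0 .$$
Therefore $(\theta,\xi)\mapsto\ell(\theta\xi)$ induces a pairing between $\operatorname{Hom}(X,Y)$ and the image $P$ of $Z_0(X)$ in $E(W,X)$. Its left kernel is $L$. The restriction map $E(W,X)\to E(Y,X)$ kills $P$, and it is surjective by Lemma 1(a). Hence
$$\dim\operatorname{Hom}(X,Y)-\dim L\ \le\ \dim P\ \le\ e(W,X)-e(Y,X). \tag{3}$$

**Step 3: the dimension of $L$.** Let $Y'=\sum_{\theta\in L}\theta(X)\subseteq Y$. By Lemma 1(b) and the definition of $L$, the form $\ell$ vanishes on the subspace $Z_0(Y')$ of $Z_0(Y)$.

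Any homomorphism $\psi\colon Y\to Y'$ extends to a linear map $\varphi\colon W\to Y'$. Then $d\varphi\in Z_0(Y')$, so $\tau(\psi)=\ell(d\varphi)=0$. Thus $\tau$ vanishes on the right ideal $\operatorname{Hom}(Y,Y')$ of $R$, and this ideal is nil. In particular it does not contain the identity, so $Y'\ne Y$.

The induction hypothesis now applies to the pair $Y'\subseteq Y$ and gives
$$\dim L\le\dim\operatorname{Hom}(X,Y')\le e(Y,X). \tag{4}$$
Adding (3) and (4) completes the proof. ∎

## 4. Proof of the Theorem

Let $X$ be indecomposable of dimension vector $\alpha$. Let $J$ be the ideal of its non-invertible endomorphisms, and put $m=\dim(\operatorname{End}(X)/J)$.

Since $J$ is nilpotent, $JX=\sum_{\theta\in J}\theta(X)$ is a proper subrepresentation of $X$. Consequently $\operatorname{Hom}(X,JX)=J$. Lemma 3 therefore applies with $W=X$ and $Y=JX$, and gives $\dim J\le e(X,X)$. By (1), this says
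$$q(\alpha)+\dim\ker f_X\cdot\dim\operatorname{coker}f_X\le m. \tag{5}$$

Each $X_j$ is a module over $\operatorname{End}X$, whose only simple module has dimension $m$. So $m$ divides every $\alpha_j$, and hence divides $q(\alpha)$. If $q(\alpha)=1$, then $m=1$, and (5) shows that $f_X$ is injective or surjective.

This proves the assertion for every set of arrows ending at a vertex. For arrows starting at a vertex, apply it to the vector space dual $X^*$. This is an indecomposable representation of the opposite quiver, with the same dimension vector and the same Tits form. ∎

## 5. Two remarks

Neither remark is needed for the Theorem. In both we take $A=\varnothing$, so that $E(W,M)=\operatorname{Ext}^1(W,M)$.

1. Inequality (5) becomes $q(\alpha)\le m$. Since $m^2$ divides $q(\alpha)$, it follows that $q(\alpha)\le1$ for every indecomposable representation over every field. So this consequence of Kac's theorem, on which the proof in [W1] rests, also has an elementary proof.

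2. Suppose $X$ and $W$ are indecomposable, and $\theta\colon X\to W$ is a nonzero homomorphism that is neither injective nor surjective. Lemma 3 with $Y=\theta(X)$ gives $\operatorname{Ext}^1(W,X)\ne0$. This is the Happel–Ringel lemma for quivers.
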